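# Five-list-colouring toroidal graphs of small or large width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Moreno Peñarrubia conjectured that a toroidal graph is 5-choosable if and only if it is 5-colourable. They showed that there is no new minimal obstruction containing a cyclic system of non-contractible triangles of spacing at most four. We remove the spacing hypothesis and prove the conjecture for all drawings of face-width at most three. The main step is a proof of their conjecture that any precolouring of two facial triangles at distance at least five in a plane graph extends to a 5-list-colouring. The constant five is sharp. We also prove that every toroidal graph of edge-width at least 19 is 5-choosable.

## 1. Introduction

All graphs are finite and simple. The *edge-width* of a graph drawn on the torus is the length of a shortest non-contractible cycle. Its *face-width* is the least number of points in which a non-contractible closed curve meets the drawing. The face-width is at most the edge-width.

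### Previous results

Thomassen [10] proved that a toroidal graph is 5-colourable if and only if it contains no member of
$$\mathcal O=\{K_6,\ C_3+C_5,\ K_2+H_7,\ T_{11}\}.$$
Here $+$ denotes the join, $H_7$ is the Hajós sum of two copies of $K_4$, and $T_{11}$ is the cube of the 11-cycle. Dvořák and Moreno Peñarrubia [5] conjectured that the same four graphs characterize 5-choosability. The strongest results I know of are the following.

* If a toroidal graph is minimally non-5-choosable and has a cyclic system of non-contractible triangles of spacing at most four, then it belongs to $\mathcal O$ [5, Theorem 1].
* There is a constant $D$ such that any precolouring of two facial triangles at distance at least $D$ in a plane graph extends from 5-lists (Postle [6]). The constant in that proof is estimated in [5] to be about 100. Conjecture 8 of [5] asserts that $D=5$ suffices.
* Toroidal graphs of sufficiently large edge-width are 5-choosable (DeVos, Kawarabayashi and Mohar [3]; Postle and Thomas [8]). These results are stated asymptotically in the genus. Conjecture 4 of [5] asserts that edge-width four suffices on the torus.
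* A large class of 6-regular toroidal triangulations is 5-choosable (Balachandran and Sankarnarayanan [1]).

### New results

**Theorem 1.** *A graph drawn on the torus with face-width at most three is 5-choosable if and only if it contains no member of $\mathcal O$. In particular, this holds for every drawing with a non-contractible triangle.*

**Theorem 2.** *Let $T_1,T_2$ be facial triangles at distance at least five in a plane graph, and let all other vertices have lists of size at least five. Then every proper colouring of $T_1\cup T_2$ extends to a list-colouring of the graph. The statement is false for distance four.*

**Theorem 3.** *Every graph drawn on the torus with edge-width at least 19 is 5-choosable.*

Theorem 1 strengthens the main theorem of [5], and Theorem 2 proves its Conjecture 8. The full toroidal conjecture is not settled here. By Theorems 1 and 3, every toroidal drawing of a counterexample has face-width at least 4 and edge-width at most 18.

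The new ingredient in Theorems 1 and 2 is the following.

**Proposition 4.** *The extension statement of Theorem 2 holds if no triangle other than $T_1,T_2$ separates the two faces.*

Proposition 4 and Theorem 3 are proved without computer assistance. Theorems 1 and 2 also use two computer-assisted results of [5], stated in Section 4.

## 2. Tools

In Theorems A and B, $H$ is a plane graph. Vertices on its outer face have lists of size at least three, and the other vertices have lists of size at least five.

**Theorem A** (Thomassen [9]). *The graph $H$ is colourable, even if the ends of one edge of the outer face are properly precoloured.*

**Theorem B** (Postle and Thomas [7, Theorems 1.3 and 3.1]). *The graph $H$ is colourable even if two vertices of the outer face have lists of size only two.*

**Theorem C** (Böhme, Mohar and Stiebitz [2]). *Let a plane graph have outer cycle $C$ of length at most six, and let the inner vertices have lists of size at least five. A proper colouring of the subgraph induced by $V(C)$ extends, unless one of the following occurs:*

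1. *an inner vertex has at least five neighbours on $C$;*
2. *$|C|=6$ and two adjacent inner vertices each have four neighbours on $C$;*
3. *$|C|=6$ and three pairwise adjacent inner vertices each have three neighbours on $C$.*

We work with subgraph-minimal counterexamples, drawn in an annulus or on the torus, and with lists of size exactly five. Minimality and Theorem C give the following facts.

**(M1)** Every vertex that is not precoloured has degree at least five.

**(M2)** A contractible cycle of length at most four encloses no vertex. One of length five or six encloses either no vertex or exactly the vertices of a configuration in Theorem C.

For the word "exactly", note that each configuration divides the disc into regions of length at most four. In both of our settings, every triangle will bound a face.

An internal vertex $x_i$ of a geodesic is a *turn* if some vertex, its *tip*, is adjacent to $x_{i-1},x_i,x_{i+1}$. The tip is then the only neighbour of $x_i$ on one side of the geodesic, so it is unique by (M1). We speak of *left* and *right* turns according to this side. Consecutive vertices cannot be turns on the same side, since they would share a tip and give a shortcut.

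To *flip* a turn is to replace it by its tip. Repeatedly flipping turns of one side, within a range of positions $i\ge2$, terminates. Indeed, a flip moves $x_i$ one step around $x_{i-1}$ in a fixed direction, and $x_i$ can never reach $x_{i-2}$. Induction on $i$ shows that each position changes finitely often.

A colour is *available* at an uncoloured vertex if it is in the vertex's list and on none of its coloured neighbours. Colouring a shortest path so that its neighbours keep three colours is a known device; compare [4]. We need a counting version.

**Lemma 5.** *Let $x,y$ be adjacent uncoloured vertices with 5-lists. Suppose that $b$ is the only coloured neighbour of $x$, and that $a,b$ are the only coloured neighbours of $y$. Every such colouring extends to $x$ so that $y$ keeps three available colours. If $a$ takes at least $m\le4$ colours in a family of such colourings, then $x$ takes at least $m$ colours in these extensions.*

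*Proof.* For the first claim, $x$ avoids the colour of $b$ and three available colours of $y$.

If $y$ has four available colours in some member of the family, then $x$ has four choices. Otherwise $a$ and $b$ always have distinct colours in $L(y)$. Let $A\subseteq L(y)$ be the set of colours taken by $a$. The set $L(x)\setminus(L(y)\setminus A)$ has at least $m$ elements. Each of them either lies outside $L(y)$ or equals the colour of $a$ in some member of the family, so each can be used. ∎

When $x$ is coloured in this way, we say that it *protects* $y$.

## 3. Proof of Proposition 4

Fix a precolouring that does not extend. Let $F\supseteq T_1\cup T_2$ be a minimal subgraph to which it does not extend, drawn in the annulus bounded by $T_1$ and $T_2$. By Theorems A and C, $F$ is connected. Let $d\ge5$ be the distance between $T_1$ and $T_2$ in $F$.

We will colour a connected set joining the triangles so that each end creates at most one list of size two, and then apply Theorem B. Sections 3.1–3.3 describe the end at $T_1$. Everything applies symmetrically at $T_2$.

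### 3.1 Structure near a triangle

The *level* of a vertex is its distance from $T_1$. Let $N$ be the set of vertices of level 1.

No vertex of $N$ is adjacent to all of $T_1$, since the three resulting triangles cannot all be contractible. Let $Z\subseteq N$ consist of the vertices with two neighbours in $T_1$. Each forms a face with its own edge of $T_1$, so $|Z|\le3$.

From the list of each $v\in N$, delete the colours of its neighbours in $T_1$. Delete further colours if necessary so that
$$|L(v)|=3\quad(v\in Z),\qquad |L(v)|=4\quad(v\in N\setminus Z).$$

An edge of $F[N]$, together with two edges to $T_1$, cuts off a disc from the annulus. The edges can be chosen so that the disc is bounded by a cycle of length at most four, or by a 5-cycle containing all vertices of $T_1$. By (M2), the disc encloses no vertex. Hence the edge is consecutive with an edge to $T_1$ in the rotation at each of its ends. Together with (M1), this gives:

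**(N)** Each vertex of $N$ has at most two neighbours in $N$, one on each side of its edges to $T_1$. The graph $F[N]$ has no triangle.

Let $P=p_0p_1\dots p_d$ be a shortest path from $T_1$ to $T_2$. Write $q=p_2$ and $s=p_3$, and let $W=W(q)$ be the set of neighbours of $q$ in $N$. Going around $q$ from $s$, the first and last members of $W$ are the left and right *extremes*. They coincide if $|W|=1$.

Call a level-2 vertex $q$ *bad* if $W(q)=\{w\}$ and $w$ has two neighbours in $Z$. Call the end of $P$ *regular* if either $q$ is not bad or all level-2 neighbours of $s$ are bad.

A side of the edge $qs$, with extreme $w$ on that side, is *occupied* if the face on that side is

* a triangle $qsy$ with $y$ adjacent to $w$, or
* a quadrilateral $qsyw$.

The vertex $y$, which has level 2, is the *apex* of that side. Since triangles bound faces, every common neighbour of $q$, $s$ and an extreme is an apex on the side of that extreme. If $|W|=1$, then at most one side is occupied, by (M1).

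Now suppose that the extremes $w,w'$ are distinct. The path $wqw'$ and edges from $w,w'$ to $T_1$ cut off a disc not containing $s$. Choose these edges so that the disc is minimal, and call it the *pocket*. Let $D$ be the set of vertices in its interior, and let $j$ be the number of edges of $T_1$ on its boundary. (If $|W|=1$, put $D=\emptyset$.) If $ww'$ is an edge, then $D=\emptyset$.

By (N), each extreme has at most one neighbour in $N$ outside the closed pocket. This is its *flank*, and it is not adjacent to $q$. The two flanks may coincide. An extreme is *exposed* if it has a flank in $Z$. Counting edges of $T_1$ gives
$$j+|\{w,w'\}\cap Z|+\#\{\text{flanks in }Z\}\le3.\tag{1}$$

When $q$ and $w'$ are coloured but $w$ is not, we call a colour *available at $w$* only if using it gives a proper colouring that extends to $D$.

**Lemma 6.** *Let $w,w'$ be distinct extremes, in either order, and give $w'$ a colour $\gamma$.*

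*(a) Every colour of $q$ other than $\gamma$ leaves at least $|L(w)|-2$ colours available at $w$.*

*(b) If $j\le2$, some colour of $q$ leaves at least $|L(w)|-1$ colours available at $w$. If $w\in Z$, at least two colours of $q$ do so.*

*(c) At least two colours of $q$ leave at least two colours available at $w$.*

*Proof.* (a) Apply Theorem A to $F[D\cup\{q,w,w'\}]$ with $qw'$ precoloured. It shows that every 3-subset of $L(w)$ contains an available colour.

(b) If $D=\emptyset$, let $q$ avoid $\gamma$ and a set of $|L(w)|-1$ colours from $L(w)\setminus\{\gamma\}$.

Suppose that $D\ne\emptyset$, so $w$ and $w'$ are non-adjacent. We find two colours for $q$ such that every proper choice at $w$ extends to $D$. No vertex is adjacent to all of $T_1$, so (M2) leaves two cases. In both, all vertices of $D$ have degree five.

In the first case, $D$ is a single vertex or an edge, and some $z\in D\cap Z$ is adjacent to $q$ and $w'$. Let $q$ avoid $\gamma$ and two colours of $L(z)\setminus\{\gamma\}$. The vertex $z$ has just one further uncoloured neighbour. Thus, after $w$ is coloured, $D$ can be coloured greedily with $z$ last.

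In the second case, the pocket is bounded by $qwtt't''w'$ and $D$ is a triangle $yzz'$. The boundary neighbours of $y$, $z$, $z'$ are $\{w,q,w'\}$, $\{w,t,t'\}$, $\{t',t'',w'\}$ respectively. Take a 2-set $X\subseteq L(z')\setminus\{\gamma\}$ and a 4-set $Y\subseteq L(y)\setminus\{\gamma\}$. Let $q$ avoid $\gamma$, and also avoid $Y\setminus X$ if $X\subseteq Y$. After $w$ is coloured, $y$ has a pair of available colours different from $X$. A triangle whose 2-lists are not all equal is colourable.

(c) Use (a) if $w\notin Z$. If $w\in Z$, use (1) and (b). ∎

### 3.2 Partial colourings

For $i\ge2$, a *stage-$i$ colouring* is a proper $L$-colouring of $U\cup\{p_2,\dots,p_i\}$, where $U\subseteq N\setminus D$ contains an extreme. If $U$ contains both extremes, we require that the colouring extend to $D$.

An uncoloured vertex outside $D$ is *deficient* if it has fewer than three available colours. The colouring is *good* if at most one vertex of levels $1,\dots,i-1$ is deficient, and that vertex has two available colours.

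Let $S\subseteq L(q)\times L(s)$ be the set of pairs of colours that $(q,s)$ receives in good stage-3 colourings.

* A colour $\beta\in L(q)$ is a *full row* if $(\beta,\sigma)\in S$ for all $\sigma\in L(s)\setminus\{\beta\}$.
* A colour $\sigma\in L(s)$ is a *full column* if $(\beta,\sigma)\in S$ for all $\beta\in L(q)\setminus\{\sigma\}$.

Call a good stage-2 colouring *clean* if every level-2 vertex outside $D\cup\{q\}$ with at least three neighbours in $U\cup\{q,s\}$ is an apex and has exactly three such neighbours. Clean colourings have three useful properties.

**(C1)** If no side is occupied, the colour of $q$ in a clean colouring is a full row.

**(C2)** If exactly one side is occupied, every clean colouring extends to a good stage-3 colouring. Indeed, $s$ can avoid the colour of $q$ and three available colours of the apex.

**(C3)** Suppose that exactly one side is occupied, with extreme $w$ and apex $y$. Let $A\subseteq L(w)$ with $|A|\ge2$. Suppose that every proper colouring of $wq$ in which $w$ has a colour from $A$ extends to a clean colouring. Then $S$ has four full rows or $|A|$ full columns.

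To prove (C3), first suppose that some $\gamma\in A$ lies outside $L(y)$. Using $\gamma$ on $w$ shows that every other colour of $q$ is a full row. Otherwise $A\subseteq L(y)$, and each $\sigma\in L(s)\setminus(L(y)\setminus A)$ is a full column. Indeed, if $\sigma\in A$, give $w$ the colour $\sigma$. If $\sigma\notin L(y)$, give $w$ any colour of $A$ different from that of $q$.

### 3.3 The end lemma

**Lemma 7.** *At a regular end, the following hold.*

*(i) At least three colours of $s$ occur in $S$.*

*(ii) If no side is occupied, then $S$ has three full rows, and four if $q$ is not bad.*

*(iii) If exactly one side is occupied, then at least four colours of $q$ occur in $S$. Moreover, one of the following holds:*

* *$S$ has two full rows;*
* *$S$ has two full columns, and three if $q$ is not bad;*
* *$S$ has a full row and the end is* exceptional*: the extremes are distinct, the one on the occupied side is not in $Z$, and the other is in $Z$.*

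*If $W=\{w\}$ with $w\notin Z$, then (ii) and (iii) hold without regularity.*

*Proof.* **Case 1: the extremes are distinct.** Call the end *special* if both extremes are exposed and both lie in $Z$. By (1) and (N), a special end has $j=0$ and $D=\emptyset$, and its extremes are non-adjacent with a common flank.

For (i), we choose an extreme $w'$ such that each of its colours occurs in a good stage-2 colouring with $U=\{w'\}$. Let $w$ denote the other extreme.

* If some extreme is not exposed, take it as $w'$ and use Lemma 6(c). Only $w$ can be deficient.
* If both are exposed and the end is not special, take $w\notin Z$. By (1), Lemma 6(b) applies. Only the flank of $w'$ can be deficient.
* If the end is special, give $q$ a colour outside $L(w)$ that differs from the colour of $w'$. Only the common flank can be deficient.

At most one vertex is adjacent to all of $w',q,s$. If there is none, $s$ has four choices. Otherwise Lemma 5 gives (i).

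Next we show that every good stage-2 colouring with $U=\{w,w'\}$ is clean. Let $y\notin D\cup\{q\}$ have level 2. It cannot be adjacent to all of $w,w',q$, since two facial triangles would make it the only neighbour of $q$ outside the closed pocket. If it is adjacent to $q$, $s$ and an extreme, it is an apex.

It remains to consider $y$ adjacent to $w,w',s$. The cycle $qwyw'$ is non-contractible, since otherwise it would enclose $s$ or the pocket with its boundary vertices in $T_1$. In an annulus, one of the three cycles of a theta graph is contractible. Hence one of $qwys$ and $qw'ys$ is contractible. It has no chord, so it bounds a face, and $y$ is an apex.

We now find clean colourings with at least four colours on $q$.

* If at most one extreme is exposed, colour either extreme and $q$ arbitrarily, and apply Lemma 6(a). If the flanks are distinct, at most one lies in $Z$. If they coincide, the common flank has a 4-list. In both cases the colouring is good.
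* If both are exposed and $w'\notin Z$, give $w'$ a colour outside the list of its flank. Give $q$ any other colour and apply Lemma 6(a). Only the flank of $w$ can be deficient, and it loses at most one colour.
* If the end is special, with common flank $u$, colour $q$ arbitrarily. Each extreme has at least two choices and $|L(u)|=3$. So the extremes can receive the same colour, or one can receive a colour outside $L(u)$. Thus $u$ keeps two colours.

By (C1) and (C2), this proves (ii) and the first sentence of (iii).

For the rest of (iii), let $w$ be the extreme on the occupied side. If at most one extreme is exposed, apply (C3) with $A=L(w)$.

Suppose both are exposed. No vertex is adjacent to all of $w',q,s$, so every good stage-2 colouring with $U=\{w'\}$ gives a full row.

* If $w'\notin Z$, colour it outside the list of its flank. Lemma 6(c) gives two full rows.
* If the end is special, two colours of $L(q)\setminus L(w)$ give two full rows.
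* Otherwise the end is exceptional, and Lemma 6(b) gives one full row.

**Case 2: $W=\{w\}$ and $q$ is not bad.** Every proper colouring of $wq$ is clean. Properties (C1)–(C3) give (ii) and (iii). We obtain a full row or three full columns, so (i) follows.

**Case 3: $q$ is bad.** Let $W=\{w\}$, and let $u,u'\in Z$ be the two neighbours of $w$ in $N$. They lie on opposite sides of $P$ and are non-adjacent. Regularity implies:

$$\text{no vertex is adjacent to both }s\text{ and one of }u,u'.\tag{2}$$

Indeed, a common neighbour $y$ of $s$ and $u$ would be bad. Then $W(y)=\{u\}$, and $u$ would have two neighbours in $Z$. By (N) and $|Z|\le3$, these would be $w$ and $u'$, a contradiction.

*Suppose that $w\in Z$.* Then $Z=\{u,w,u'\}$. Every proper colouring of the path $uwq$ is a good stage-2 colouring, since only $u'$ can be deficient. By (2), a level-2 vertex other than $q$ with three neighbours in $\{u,w,q,s\}$ is either an apex or a common neighbour $x$ of $u,w,q$. There is at most one such $x$.

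If no side is occupied, let $q$ protect $x$ if $x$ exists. Since $u$ can take three colours, Lemma 5 gives three full rows.

If a side is occupied, choose the names so that $u$ is on that side. Then $x$ does not exist: it would form the face on that side of $wq$, and so would be the apex, contrary to (2). All colourings of $uwq$ are therefore clean. Properties (C2) and (C3), with $A=L(w)$, give (iii). In either situation, (i) follows as in Case 2.

*Suppose that $w\notin Z$.* Choose $\alpha\in L(w)\setminus L(u)$ and $\alpha'\in L(w)\setminus L(u')$, with $\alpha=\alpha'$ if $L(u)=L(u')$. Colouring $w$ with either of them and $q$ with any other colour is clean. This gives (ii) and the first sentence of (iii).

Suppose a side is occupied. If $\alpha=\alpha'$, no vertex of $N$ is deficient, so the apex may be deficient and we get four full rows. If $\alpha\ne\alpha'$, apply (C3) with $A=\{\alpha,\alpha'\}$. This proves (iii). Regularity has not been used in this subcase so far.

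It remains to prove (i) when a side is occupied and $L(u)\ne L(u')$. One of $u,u'$, say $u$, has a colour that lies in the list of none of its neighbours in $Z$. This is clear unless both are adjacent to the third vertex of $Z$. In that case, one of their lists differs from the list of that vertex.

Give $u$ such a colour. At least three colours remain for $w$, and only $u'$ can become deficient in $N$. Let $q$ protect the common neighbour of $u,w,q$, if there is one. By (2), this vertex is not adjacent to $s$, and the apex is not adjacent to $u$. If the apex is adjacent to $q$, Lemma 5 gives three colours for $s$. Otherwise $s$ has four choices. ∎

### 3.4 Joining the two ends

**Lemma 8.** *Let $3\le i\le d-2$. A good stage-$i$ colouring from $T_1$ and a good stage-$(d-i+1)$ colouring from $T_2$ cannot agree on both $p_{i-1}$ and $p_i$.*

*Proof.* Suppose they agree, and take their union. An uncoloured vertex at distance at most $i-1$ from $T_1$ has all its coloured neighbours in the first colouring or in $T_1$. The analogous statement holds within distance $d-i$ of $T_2$. Every other uncoloured vertex has no coloured neighbours except possibly $p_{i-1}$ and $p_i$.

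Delete the coloured vertices, the two triangles and the interiors of the pockets. The coloured vertices and the triangles form a connected set, so all remaining vertices with reduced lists lie on one face. All have at least three available colours, except at most two that have two. Theorem B colours them, and the colouring then extends into the pockets. This is a contradiction. ∎

Call a shortest path $P$ *optimal* if as few of $p_2,p_{d-2}$ as possible are bad for their respective ends. Both ends of an optimal path are regular, since otherwise we could reroute one end.

**Lemma 9.** *On an optimal path, each of $p_3,\dots,p_{d-3}$ is a turn.*

*Proof.* From stage 3 onwards, a good colouring extends to the next stage: the new vertex protects the tip at its predecessor, if there is one.

We claim that $p_i$ takes at least three colours in good stage-$i$ colourings, for $3\le i\le d-3$. For $i=3$ this is Lemma 7(i). Let $i\ge4$. If $p_{i-1}$ is not a turn, then $p_i$ has four choices.

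If $p_{i-1}$ is a turn, then by Lemma 5 it suffices that $p_{i-2}$ take three colours in good stage-$(i-1)$ colourings. For $i\ge5$ this follows by induction. For $i=4$, the side of $p_2p_3$ containing the tip is unoccupied, so it follows from Lemma 7(ii) and (iii). This proves the claim.

The same holds from $T_2$. Since $3+3>5$, there are good colourings from the two ends that stop at $p_i$ and agree there. If $p_i$ is not a turn, the first stays good when we add the colour of $p_{i+1}$ from the second. This contradicts Lemma 8. ∎

Fix an optimal path $P$.

**The case $d\ge7$.** Flip left turns at positions 3 and 4 until none remains. The path is still optimal, and $p_3,p_4$ cannot both be right turns. This contradicts Lemma 9.

**The case $d=6$.** By Lemma 9, $p_3$ is a turn, say a right turn. Let $P'$ be the optimal path obtained by flipping it. On both paths, the side containing the tip is unoccupied at both ends.

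Suppose that on one of the paths some end, say the first, has no occupied side. It has three full rows. From the second end, $p_4$ takes three colours in good stage-3 colourings. By Lemma 5, $p_2$ then takes three colours in good stage-4 colourings. This contradicts Lemma 8. So both ends of $P$ are occupied on the left, and both ends of $P'$ on the right.

If $p_2$ is bad, reroute $P$ through the apex $y$ of its first end in place of $p_2$. The new path is optimal. The face on the right of $yp_3$ contains $p_2$, and the left side of $p_3p_4$ is occupied. Hence $p_3$ is no longer a turn, contrary to Lemma 9.

So $p_2$ is not bad. The paths $P$ and $P'$ have the same extremes at $p_2$ and opposite occupied sides. Thus on one of them the first end is not exceptional, and it has two full rows or three full columns. From the second end, Lemmas 7 and 5 give good stage-4 colourings in which $p_2$ takes four colours. They also give such colourings in which the middle vertex takes three colours. Either alternative contradicts Lemma 8.

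**The case $d=5$.** Both ends now concern the edge $p_2p_3$, with rows and columns interchanged. If one end has no occupied side, then Lemma 7(ii) at that end and Lemma 7(i) at the other contradict Lemma 8.

No side is occupied for both ends, since no vertex is within distance two of both triangles. So each end has exactly one occupied side: say the left at the first end and the right at the second.

Apply Lemma 7(iii). Two full columns at one end would meet the four colours supplied by the other end, contrary to Lemma 8. So both ends have a full row. If either has two, we can choose full rows with distinct colours at $p_2$ and $p_3$, again contradicting Lemma 8. Hence both ends are exceptional.

Let $y$ be the apex of the first end, and let $w\notin Z$ be the extreme on its side. Reroute $P$ through $w,y$ in place of $p_1,p_2$. The right side of $yp_3$ is occupied for the first end, and therefore not for the second. The extremes at $p_3$ are unchanged, so the second end is no longer exceptional.

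If $y$ is not bad, the new path is optimal, contrary to what we have just proved. If $y$ is bad, then $W(y)=\{w\}$ with $w\notin Z$, so Lemma 7(iii) still applies at the first end. If the second end has an occupied side, the argument with Lemma 7(iii) above gives a contradiction. Otherwise the second end has four full rows, while $p_3$ takes at least two colours from the first end. This contradicts Lemma 8.

Proposition 4 is proved. ∎

## 4. Proofs of Theorems 1 and 2

Following [5], a *prism-canvas* is a connected plane graph with two distinguished facial triangles $T_1,T_2$, with lists of size at least five at all other vertices. Its *spacing* is the distance between the triangles. It is *critical* if it differs from $T_1\cup T_2$ and, for every proper subgraph containing $T_1\cup T_2$, some colouring of $T_1\cup T_2$ extends to the subgraph but not to the whole graph.

We use two computer-assisted results of Dvořák and Moreno Peñarrubia.

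**(D1)** [5, Theorem 9] Suppose a critical prism-canvas has a nested sequence $T_1=C_0,C_1,\dots,C_m=T_2$ of distinct triangles separating its two distinguished faces. If each piece between consecutive triangles has spacing at most four, then the canvas has spacing at most four.

**(D2)** [5, Section 2.3] Every toroidal graph obtained by identifying the two triangles of a critical prism-canvas of spacing at most four is 5-choosable or contains a member of $\mathcal O$.

### Proof of Theorem 2

Suppose a precolouring does not extend. A minimal subgraph containing $T_1\cup T_2$ to which it does not extend is a critical prism-canvas of spacing at least five. Take a maximal nested sequence of separating triangles in it.

By (D1), some piece has spacing at least five. By maximality, this piece satisfies the hypothesis of Proposition 4. Colour everything outside its interior by minimality, and extend into the piece by Proposition 4. This is a contradiction.

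For sharpness, take an octahedron with opposite triangles $T_1=t_1t_2t_3$ and $z_1z_2z_3$, where $z_i$ is not adjacent to $t_i$. Colour $t_i$ with $i$, and put $L(z_i)=\{1,\dots,6\}\setminus\{i\}$. The vertices $z_i$ must use all of $4,5,6$. Take a second copy, containing $T_2$, with $6,7,8$ in place of $4,5,6$.

Add a vertex with list $\{4,\dots,8\}$ adjacent to the six $z$-vertices. This graph has a plane drawing in which $T_1,T_2$ are facial and at distance four, and the precolouring does not extend. ∎

### Proof of Theorem 1

The members of $\mathcal O$ are not 5-colourable. Conversely, let $G$ be non-colourable from a 5-list assignment $L$.

Suppose first that $G$ has a non-contractible triangle $T$. Take a minimal non-$L$-colourable subgraph containing $T$, and cut it along $T$. The resulting graph is connected by Theorems A and C, and it is a critical prism-canvas by minimality. By Theorem 2 its spacing is at most four. By (D2), $G$ contains a member of $\mathcal O$.

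Now suppose that $G$ has face-width at most three and no non-contractible triangle. Take a simple non-contractible curve that meets $G$ only in vertices, and in as few as possible. Adding edges, and new vertices if necessary, along the curve gives a simple graph $G\cup T$ with a non-contractible triangle $T$.

Parallel edges can be avoided in this construction. If the curve meets three vertices, an existing edge between two of them is homotopic to the corresponding arc by minimality, and can replace it. If the curve meets two adjacent vertices, their edge forms a non-contractible curve with one of the two arcs, and we put a new vertex on that arc.

By the first case, $G\cup T$ contains some $X\in\mathcal O$. We obtain a contradiction by showing that $X'=X-E(T)$ has a non-contractible triangle.

Suppose $X=T_{11}$. This graph has 33 edges, so it triangulates the torus with 22 faces. It has 33 triangles, at most four through each edge. Since it is 4-connected and non-planar, its 11 non-facial triangles are non-contractible. Each edge lies in at most two of them, so at least five survive in $X'$.

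For the other three graphs, it suffices to find a vertex whose neighbourhood in $X'$ is not outerplanar. Indeed, if all triangles through that vertex were contractible, then all cycles in its closed neighbourhood would be contractible, and the closed neighbourhood would be planar.

If a dominating vertex of $X$ lies outside $T$, it is such a vertex:

* in $K_6$, its neighbourhood contains $K_{2,3}$;
* in $C_3+C_5$, its neighbourhood has 7 vertices and at least 13 edges;
* in $K_2+H_7$, its neighbourhood has 8 vertices and at least 15 edges.

Otherwise $T$ contains all dominating vertices. In $C_3+C_5$, the neighbourhood of any vertex of $C_5$ then contains $K_{2,3}$. In $K_2+H_7$, the graph $H_7-V(T)$ has more edges than vertices. It therefore has a vertex of degree at least three, whose neighbourhood in $X'$ contains $K_{2,3}$. ∎

## 5. Proof of Theorem 3

Let $G$ be a minimal graph of edge-width $k\ge19$ that is not colourable from its 5-lists. It is connected and non-planar.

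We use the following standard property of a shortest non-contractible cycle $C$. A path of length less than $k/2$ with both ends on $C$ is homotopic to the shorter arc between its ends, and is at least as long as that arc. In particular, $C$ is isometric, and the neighbours on $C$ of any other vertex lie among three consecutive vertices.

We will colour such a cycle and a path joining its two sides, leaving a disc with at most two lists of size two. The next lemma joins two coloured portions of a geodesic without creating a short list.

### 5.1 Closing a gap

**Lemma 10.** *Let $Q=x_0\dots x_6$ be a geodesic contained in a non-contractible cycle $\Gamma$. Suppose that no geodesic from $x_0$ to $x_6$ meets $\Gamma-V(Q)$, and that none of $x_1,\dots,x_5$ is a left turn. Then there are a geodesic $Q^*=x_0x_1x_2^*x_3^*x_4^*x_5x_6$ and a set $B$ with $B\cap V(Q^*)=\{x_3^*\}$ such that:*

*(a) each vertex of $B$ has position 2, 3 or 4 on a geodesic from $x_0$ to $x_6$;*

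*(b) every list-colouring of $Q^*-x_3^*$ extends to $G[V(Q^*)\cup B]$;*

*(c) a vertex outside $\Gamma\cup Q^*\cup B$ with a neighbour in $B$ has at most two neighbours in $V(Q^*)\cup B$.*

*Proof.* Flip right turns at positions 2, 3 and 4 until none remains, and call the result $Q^*$. Let $B$ consist of $x_3^*$ and all vertices removed by these flips.

The ball of radius seven around $x_0$ contains no non-contractible cycle, so it lifts isomorphically to the universal cover. There, the lift of $\Gamma$ through $x_0$ is a line separating the plane. Each flip moves this line to the right across two triangular faces.

For (b), colour $x_3^*$ and then undo the flips one at a time, colouring each restored vertex. That vertex lies to the left of the current line, while all previously coloured vertices lie on the line or to its right. So it has only three coloured neighbours.

For (c), the vertex lies either to the left of the initial line or to the right of the final line. In the first case its relevant neighbours lie on $Q$, and three of them would give a left turn. In the second case they lie on $Q^*$ and include $x_3^*$. Three of them would give a right turn at position 2, 3 or 4. ∎

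### 5.2 Choosing the cycle and the path

Fix the homotopy class of a shortest non-contractible cycle, and consider the infinite cylindrical cover in which cycles of this class lift to cycles. Among the cycles of length $k$ in the class, choose $C$ to minimize the least distance $d$ between two distinct lifts.

Let $P=p_0\dots p_d$ attain this distance. We also write $P$ for its projection, which joins the two sides of $C$ and is internally disjoint from $C$. Closing it with the shorter arc of $C$ shows that $d\ge k/2$, so $d\ge10$. As before, *levels* at an end of $P$ are distances from the corresponding boundary of the annulus obtained by cutting along $C$.

Flip left turns of $P$ at positions $3,\dots,7$ until none remains. Next, while the face on the right of $p_2p_3$ is a triangle whose third vertex has level 2, replace $p_2$ by that vertex and choose $p_1,p_0$ again. This terminates, since $p_2$ rotates around $p_3$ and cannot reach $p_4$. Do the same on the right of $p_{d-3}p_{d-2}$. These changes create no left turn at positions $3,\dots,7$.

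Write $C=c_0c_1\dots c_{k-1}$. Let $I_i$ be the set of vertices at position 2, 3 or 4 on geodesics from $c_{i-3}$ to $c_{i+3}$.

Suppose $i$ and $i'$ have cyclic distance at least nine. Rerouting both arcs shows that any vertex of $I_i$ and any vertex of $I_{i'}$ lie on a common shortest non-contractible cycle, at distance at least seven along it. Their distance in $G$ is therefore at least seven.

Consequently, for any vertex $q$, the indices $i$ with $\operatorname{dist}(q,I_i)\le3$ have pairwise cyclic distance at most eight. There are at most nine such indices: if $0$ is one, the others include at most one from each pair $\{t,t-9\}$ with $1\le t\le8$, and no further index. Since $k\ge19$, some $I=I_i$ satisfies
$$\operatorname{dist}(I,\{p_2,p_{d-2}\})\ge4.\tag{3}$$

All internal vertices of geodesics from $c_{i-3}$ to $c_{i+3}$ are then at distance at least three from $p_2$ and $p_{d-2}$. So every cycle $C'$ obtained by replacing this arc with such a geodesic still contains $p_0$ and $p_d$. We also have:

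**(F)** A vertex in one of the positions $3,\dots,d-3$ of any shortest $p_0$–$p_d$ path in the cover projects to a vertex at distance at least three from $I$.

Otherwise the vertex is within distance two of a lift of some $C'$. This lift differs from the lift through $p_0$ or from the lift through $p_d$. Two lifts of $C'$ are then at distance at most $2+(d-3)<d$, contrary to the choice of $C$.

Flip away the left turns in the interior of the chosen arc, and apply Lemma 10. Rename the resulting cycle $C$ and the resulting arc $x_0\dots x_6$. Let $B\subseteq I$ be the set given by the lemma. By the choice of $d$, the path $P$ is still a shortest path between lifts of $C$. By (3), the level-1 neighbours of $p_2$ and $p_{d-2}$ are unchanged.

Finally, apply Lemma 10 to $p_2\dots p_8$, with $\Gamma$ formed by $P$ and an arc of $C$. The hypotheses hold because closed walks of length at most 12 are contractible, so all geodesics from $p_2$ to $p_8$ lift with the same ends. Rename the resulting path $P$, and let $B'\ni p_5$ be the set given by the lemma.

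### 5.3 The ends of the path

At either end, define $q,s,W$, the extremes and the pocket as in Section 3, with $C$ in place of the triangle.

If the extremes are distinct, no vertex outside the closed pocket is adjacent to both. Indeed, the resulting 4-cycle through $q$ would be contractible and would enclose $s$ or a vertex of $C$. Moreover, by the choice of $q$, at most one vertex is adjacent to $q$, $s$ and an extreme.

On each side, consider the level-1 neighbours of the extreme $w$ on its outer side. If there are any, call the one nearest to $q$ in the rotation at $w$ the *flank* $u$. The others lie inside a *side pocket*: the disc bounded by $wu$, two edges to $C$ and an arc of $C$.

We will colour $B$ and all but at most two vertices of $C$ so that every vertex outside $C\cup B$ keeps three available colours. After this, a side is *safe* if it has no flank, or if its extreme can be coloured so that its flank keeps three colours. A side is unsafe only if its extreme and flank have the same three available colours. We want a safe side at each end.

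By (3), extremes and flanks have no neighbours in $I$. So an end automatically has a safe side unless both flanks exist and all its flanks and extremes have at least two neighbours on $C$. In that remaining case, call the end *tight*.

At a tight end, each flank and extreme has an *interval*: the arc of $C$, with one or two edges, spanned by its neighbours. By planarity, these intervals are edge-disjoint and occur in the order flank, extreme or extremes, flank.

The arc containing these intervals is homotopic to a path through the flanks and extremes. This path has length six (passing through $q$) if the extremes are distinct, and length four otherwise. The arc is no longer than the path, so the gaps between the intervals have total length at most two. Since no flank or extreme is adjacent to $x_2,x_3$ or $x_4$, the arc avoids these three vertices.

Order $C-x_3$ from $x_4$ around to $x_2$. On each side of a tight end, write the extreme and flank as $(a,b)$, where the interval of $a$ comes first. The *pivot* of this pair is the predecessor on $C$ of the second neighbour of $b$. The two pivots of an end are distinct, because the intervals are edge-disjoint.

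**Claim.** *If a pivot $z$ is a turn of $C$, then it is the first neighbour of $b$ and has degree five.*

If $z$ were not adjacent to $b$, then $b$, $z$ and the two neighbours of $z$ on $C$ would form a 4-cycle. By (M2), $z$ would have no neighbour on that side of $C$. As a turn, it would have degree three, contrary to (M1).

So $z$ is the first neighbour of $b$. Its tip is not $b$, and therefore lies on the other side of $C$. On the side of $b$, the vertex $z$ has at most one further neighbour. This is $a$ if the gap between the two intervals has length zero. Otherwise it is enclosed by the cycle of length at most five formed by $ab$ and the gap. The claim follows from (M1) and (M2).

Choose one pair at each tight end so that the chosen pivots are not adjacent. This is possible because two distinct vertices of $C$ have at most one common neighbour on $C$. Let $\Phi$ be the set of chosen pivots that are turns. These vertices will be coloured last.

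### 5.4 Colouring the cycle

Colour $C-x_3$ in order, skipping $\Phi$. Colour $x_4$ arbitrarily. For each later vertex $c$, with predecessor $c^-$, use the first applicable rule.

1. If $c^-\in\Phi$, colour $c$ so that $c^-$ keeps four available colours. This is possible because $c$ has no coloured neighbour.
2. If $c^-$ is a turn whose tip has exactly three available colours, let $c$ protect the tip.
3. Otherwise, avoid the colour of $c^-$. Also, for each chosen pair $(a,b)$ such that $c$ is the second or third neighbour of $b$, avoid the colour, if there is one, whose use would reduce the available set of $b$ to that of $a$.

Rule 3 excludes at most three colours, so the process succeeds. Every vertex outside $C$ keeps three available colours.

Each chosen pair $(a,b)$ is safe. To see this, consider the step $c$, if any, at which the number of colours available at $b$ drops to three. All neighbours of $a$ on $C$ precede $c$. There are two possibilities.

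* The vertex $c$ is the second neighbour of $b$. Then the first neighbour was coloured, so by the Claim the pivot $c^-$ is not a turn.
* The vertex $c$ is the third neighbour of $b$. Then $c^-$ is adjacent to the pivot, so $c^-\notin\Phi$. Its tip $b$ had four available colours.

In both cases Rule 3 was used, so the available sets of $a$ and $b$ differ. If $b$ has a later neighbour that is coloured, that neighbour falls under Rule 2 and changes nothing.

Now colour $B$ using Lemma 10(b). Each vertex of $B$ lies on an isometric rerouting of $C$, and is thus at distance at least three from $C-\{x_0,\dots,x_6\}$. By Lemma 10(c), every vertex outside $C\cup B$ still has three available colours. By (3), each end still has a safe side.

### 5.5 Completing the colouring

At each end, colour the extreme on a safe side so that its flank, if any, keeps three colours. Colour $q$. By Theorem A, extend the colouring over the pocket and the other extreme. Outside the side pockets, the only level-1 vertex that can drop below three colours is the other flank, and it keeps at least two.

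Colour $s$ so that it protects the common neighbour of $q$, $s$ and an extreme, if there is one. Continue along $P$, protecting tips, up to $p_4$ from the first end and down to $p_6$ from the second. Then colour $B'$ using Lemma 10(b).

By (3) and (F), no neighbour of an extreme, of $p_2,\dots,p_{d-2}$, or of $B'$ is adjacent to $B$. Together with Lemma 10(c), this shows that every uncoloured vertex outside $\Phi$ and the side pockets has at least three available colours. The only exceptions are at most two flanks, which have two.

These uncoloured vertices lie in the disc obtained by cutting the torus along $C\cup P$. Those with reduced lists are adjacent to the connected set formed by $C$, $P$, $B$, $B'$ and the extremes. They therefore lie on one face of the remaining plane graph, and Theorem B colours that graph.

Each side pocket can now be coloured by Theorem A, with its edge $wu$ precoloured. Finally, each vertex of $\Phi$ had four colours left by its neighbours on $C$ and has only three other neighbours, so it too can be coloured.

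Thus $G$ is colourable, a contradiction. ∎
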